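\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\DeclareMathOperator{\res}{res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Restrictions of indecomposable polynomials to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodin, Ch\`eze and D\`ebes proved that an indecomposable polynomial of degree $d$ in several variables stays indecomposable on a general line if the characteristic $p$ is $0$ or larger than $d$. We remove this assumption: in every characteristic the conclusion holds if and only if the polynomial lies outside two explicit families, which occur only in degrees $p^2,p^3,\ldots$. We also bound the set of lines on which a decomposition with outer degree $m$ appears. If $p\nmid m$ it lies in a hypersurface of degree at most $d(d-1)$. If $p=0$ or $p\geq 3d/2$, its part of codimension one has degree $O(d)$. Both orders of magnitude are optimal.
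\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq0$. A non-constant polynomial in one variable is \emph{decomposable} if it can be written $u(g(x))$ with $\deg u\geq2$ and $\deg g\geq2$; it is \emph{$m$-decomposable} if one can take $\deg u=m$. In several variables the definition is the same, with $u$ still in one variable, except that $\deg g=1$ is allowed.

Fix $r\geq1$, two $r$-tuples $\ut$ and $\ua$ of indeterminates, and an indecomposable polynomial $f(\ut,x)\in k[\ut,x]$ of degree $d$.\footnote{A polynomial in several variables that is indecomposable over some field remains so over the algebraic closure, unless it becomes a $p$-th power \cite[theorem 4.2]{BDN}.} Its restriction to the generic line is
$$F(\ua,\ut,x)=f(t_1+\alpha_1x,\ldots,t_r+\alpha_rx,x).$$
We study two questions. Is $F$ indecomposable as a polynomial in $x$? If it is, on how many lines does $f$ become decomposable?

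Bodin, Ch\`eze and D\`ebes answered the first question positively for $p=0$ or $p>d$ \cite[theorem 1.2]{BCD}. They also observed that the answer is negative for $x^{p^2}+x^p+t$. We determine all the exceptions. Call $f$ \emph{special} if $p>0$ and one of the following holds.

\smallskip
\noindent(I) We have $d\geq p^2$ and
$$f=g_0+g_1^p+\cdots+g_s^{p^s},$$
where $g_i\in k[\ut,x]$ has degree $\leq1$ if $p$ is odd and degree $\leq2$ if $p=2$.

\smallskip
\noindent(II) For some power $q>2$ of $p$, we have $d\geq q^2$ and
$$f=c+\ell\cdot\Big(\sum_{i=0}^s\ell^{\frac{q^i-1}{q-1}}\,g_i^{q^i}\Big)^{q-1},$$
where $c\in k$ and $\ell,g_i\in k[\ut,x]$ satisfy $\deg\ell=1$ and $\deg g_i\leq1$.

\begin{theorem}\label{th:main}
Let $f(\ut,x)$ be indecomposable in $k[\ut,x]$, with $k$ of any characteristic. The following are equivalent:

\noindent{\rm(a)} $F(\ua,\ut,x)$ is indecomposable in $\overline{k(\ua,\ut)}[x]$;

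\noindent{\rm(b)} $F(\ua^\ast,\ut,x)$ is indecomposable in $\overline{k(\ut)}[x]$ for all $\ua^\ast$ in a non-empty Zariski open subset of $k^r$;

\noindent{\rm(c)} $F(\ua^\ast,\ut^\ast,x)$ is indecomposable in $k[x]$ for all $(\ua^\ast,\ut^\ast)$ in a non-empty Zariski open subset of $k^{2r}$;

\noindent{\rm(d)} $f$ is not special.
\end{theorem}

The degree of a special polynomial is a power of $p$, and $t_1^{p^a}+x$ is special and indecomposable for every $a\geq2$ (see \S\ref{ssec:examples}). The condition ``$p=0$ or $p>d$'' is thus replaced by an optimal one.

\begin{corollary}
Assertions {\rm(a), (b), (c)} hold for all indecomposable polynomials of degree $d$ if and only if $d$ is not of the form $p^a$ with $a\geq2$.
\end{corollary}

For the second question, write $d=me$ with $m,e\geq2$. Let $Z_m\subset k^{2r}$ be the set of $(\ua^\ast,\ut^\ast)$ such that $F(\ua^\ast,\ut^\ast,x)$ has degree $d$ and is $m$-decomposable. The best earlier estimate we know of is \cite[corollary 4.7]{BCD}: for $r=1$, and $p=0$ or $p>d$, the set $Z_m$ lies on a curve of degree at most $md^2+2d$.

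\begin{theorem}\label{th:degree}
Let $f(\ut,x)$ be indecomposable in $k[\ut,x]$, of degree $d=me$ with $m,e\geq2$.

\noindent{\rm(a)} If $p\nmid m$, then $Z_m$ lies in a hypersurface of degree at most $d(d-1)$.

\noindent{\rm(b)} If $p=0$ or $p\geq3d/2$, then
$$Z_m\subset\{\Delta=0\}\cup\{E_1=E_2=0\},$$
where $E_1,E_2\in k[\ua,\ut]$ are coprime of degree at most $d(d-1)$, and $\Delta\in k[\ua,\ut]$ is non-zero of degree $<6(d-1)$ in each of the two tuples $\ua$ and $\ut$. For $r=1$ the total degree of $\Delta$ is $<6(d-1)$.
\end{theorem}

The examples of \S\ref{ssec:examples} require degree at least $(d-1)(d-2)$ in (a) and at least $d$ in (b). They also show that (b) fails for $p=d-1$. We do not know whether (b) holds for $d<p<3d/2$, and we give no degree bound when $p$ divides $m$. Corollary \ref{cor:proba} translates theorem \ref{th:degree} into an estimate for random lines.

The proof of theorem \ref{th:main} starts from a double transitivity property, which is classical for generic hyperplane sections of curves (see \cite{Ka}). Decomposability over $\overline{k(\ua,\ut)}$ is however governed by a normal subgroup of the doubly transitive group. Polynomials that decompose only after an extension of constants have been studied in depth with the classification of finite simple groups; see \cite{GZ} and the work of Guralnick and Saxl cited there. The case we need, proposition \ref{prop:galois}, is elementary and close to \cite{GM}, and we claim no novelty for it. It leads to the sub-linearised polynomials of \cite{CHH}. The new step is to find all $f$ whose restrictions have that shape.

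For theorem \ref{th:degree} (b) we show that a certain Hankel determinant vanishes to high order along the curves in $Z_m$. Both proofs use the equation $\partial_{\alpha_i}F=x\,\partial_{t_i}F$. The idea of exploiting it comes from the Burgers equation lemma of \cite{BCD}, credited there to Wood \cite{Wo} and to Galligo and Lecerf.

\section{Preliminaries and first results}

Put $K=k(\ua,\ut)$. We write $F(x)$ for $F(\ua,\ut,x)$, and
$$F(x)=a_0x^d+a_1x^{d-1}+\cdots+a_d.$$
Each $a_i\in k[\ua,\ut]$ has degree $\leq d$, and degree $\leq d-i$ in $\ua$. The coefficient $a_0$ is the value at $(\ua,1)$ of the leading form of $f$, so it is a non-zero element of $k[\ua]$.

\subsection{Equations for decomposable polynomials}\label{ssec:equations}

\begin{lemma}\label{lem:closed}
Assertions {\rm(a), (b), (c)} of theorem \ref{th:main} are equivalent.
\end{lemma}

\begin{proof}
For $d=me$ with $m,e\geq2$, let $u$ and $g$ be monic of degrees $m$ and $e$, with $g(0)=0$ and all other coefficients indeterminates. Let $R$ be the $k$-algebra generated by these indeterminates, and $R_0$ the subalgebra generated by the coefficients of $u(g)$. As $g$ divides the monic polynomial $u(g)-u(0)\in R_0[x]$, its coefficients are integral over $R_0$. So are those of $u$, which are obtained from $u(g)$ by successive divisions by $g$. Hence every morphism from $R_0$ to an algebraically closed field extends to $R$.

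It follows that the monic decomposable polynomials of degree $d$ are defined by one and the same finite system of equations over all algebraically closed extensions of $k$. Each of (a), (b), (c) says that $F/a_0$ does not satisfy this system identically in $(\ua,\ut)$.
\end{proof}

When $p\nmid m$, explicit equations come from the following result of Bodin \cite{Bo}, recalled in \cite[\S2.1]{BCD}. Over a domain in which $m$ is invertible, a monic polynomial of degree $d=me$ is uniquely of the form $u(g)+h$, where $u$ and $g$ are monic, $u$ has degree $m$ and no term of degree $m-1$, and $h$ has degree $<d-e$ and no term of degree divisible by $e$. Over a field, the polynomial is $m$-decomposable if and only if $h=0$.

By uniqueness, this decomposition commutes with specialization and with rescaling of $x$. For $F/a_0$, the coefficient $h_i$ of $x^{d-i}$ in $h$ is therefore a weighted homogeneous polynomial of weight $i$ in the $a_j/a_0$, where $a_j/a_0$ has weight $j$. Also $h_d=0$. Thus $\Theta_i=a_0^ih_i$ lies in $k[\ua,\ut]$, and
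\begin{equation}\label{eq:Z}
Z_m=\{a_0\neq0,\ \Theta_1=\cdots=\Theta_{d-1}=0\},\qquad\deg\Theta_i\leq di\leq d(d-1).
\end{equation}

\subsection{Restriction to the generic line}

\begin{lemma}\label{lem:restriction}
Let $g\in k[\ut,x]$ be non-constant and, if $p>0$, not a $p$-th power. Then $g(\ut+\ua x,x)$ has non-zero derivative in $x$. If $g$ is irreducible, then $g(\ut+\ua x,x)$ is irreducible and separable in $K[x]$. Non-proportional irreducible polynomials have coprime restrictions.
\end{lemma}

\begin{proof}
The substitution $\ut\mapsto\ut+\ua x$ is an automorphism of $k[\ua,\ut,x]$. The derivative in question is the image of $\partial_xg+\sum\alpha_i\partial_{t_i}g$, which is non-zero. The rest follows from Gauss's lemma.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $p>0$ and let $t_1^{\nu_1}\cdots t_r^{\nu_r}x^j$ be a monomial occurring in $g\in k[\ut,x]$. Write each $\nu_i$ as a sum of powers of $p$, each power being used at most $p-1$ times. Let $\pi_1,\ldots,\pi_h$ be the list of all the summands, with repetitions. Then for every $J\subset\{1,\ldots,h\}$, the exponent $j+\sum_{i\in J}\pi_i$ occurs in $g(\ut+\ua x,x)\in K[x]$.
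\end{lemma}

\begin{proof}
Let $\mu_i$ be the sum of the summands of $\nu_i$ selected by $J$. The monomial $\ut^{\nu-\mu}\ua^{\mu}x^{j+|\mu|}$ can only come from $\ut^\nu x^j$. It does so with the factor $\prod\binom{\nu_i}{\mu_i}$, which is non-zero by Lucas's theorem.
\end{proof}

\subsection{Examples}\label{ssec:examples}

\subsubsection{Special polynomials}
The polynomials
$$t^{p^a}+x\quad(a\geq2),\qquad t^2x^2+x\quad(p=2),\qquad x(1+xt^q)^{q-1}\quad(q>2)$$
are special. They are indecomposable because $f(0,x)=x$ in each case.

\begin{proposition}\label{prop:special}
If $f$ is special, then $d$ is a power of $p$ and $F$ is decomposable in $\overline K[x]$.
\end{proposition}

\begin{proof}
For $q$ a power of $p$, a \emph{$q$-polynomial} is a linear combination of the $z^{q^i}$. Let $L\in\overline K[z]$ be one of degree $\geq q^2$. Let $v$ be a non-zero root of $L$, or $v=0$ if $L$ is a monomial, and put $L_2=z^q-v^{q-1}z$. Subtracting scalar multiples of the $L_2^{q^i}$ gives $L=L_1\circ L_2+\lambda z$ with $L_1$ a $q$-polynomial. By the choice of $v$ we have $\lambda=0$. So $L$ is decomposable.

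In case (I), $F(x)-F(0)$ is a $p$-polynomial of degree $d\geq p^2$, and we are done. In case (II), take $X=\ell(\ut+\ua x,x)$ as the variable on the line and put $X=z^{q-1}$. The restriction of $g_i$ is $\lambda_i+\mu_iX$ with $\lambda_i,\mu_i\in K$. Hence $F=c+L(z)^{q-1}$, where $L=\sum(\lambda_iz+\mu_iz^q)^{q^i}$ is a $q$-polynomial of degree $d\geq q^2$. Write $L=L_1\circ L_2$ as above and define $S_i$ by $S_i(z^{q-1})=L_i(z)^{q-1}$. Then $\deg S_i=\deg L_i$ and $F=c+S_1(S_2(X))$.
\end{proof}

\subsubsection{Fermat polynomials}
Let $f=t^d+x^d$ with $p\nmid d$. It is indecomposable, since $f-1$ defines a smooth projective curve and so is irreducible.

\smallskip\noindent(a) Let $q$ be a power of an odd $p$, and $d=q+1=me$. Then
$$F=a_0x^{q+1}+\alpha^qt\,x^q+\alpha t^qx+t^{q+1},\qquad a_0=\alpha^{q+1}+1.$$
For the $q^2-q-1$ values of $\alpha$ in $\Ff_{q^2}$ with $a_0\neq0$, this equals $a_0(x+\alpha^qt/a_0)^{q+1}$ up to a constant. (These directions are Galois points of the Hermitian curve; see \cite{Ho}.) Counting also $t=0$, the closure of $Z_m$ contains $q^2-q=(d-1)(d-2)$ lines of the $(\alpha,t)$-plane.

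\smallskip\noindent(b) Let $d\geq4$ be even. If $\alpha^d=1$, then $F=x^d+(x+t/\alpha)^d$ is an even polynomial in $x+t/(2\alpha)$. So the closure of $Z_{d/2}$ contains $d$ lines.

\section{Proof of theorem \ref{th:main}}

By lemma \ref{lem:closed} and proposition \ref{prop:special}, it remains to prove the following: if $f$ is indecomposable and $F$ is decomposable in $\overline K[x]$, then $f$ is special. Under these assumptions $d$ is composite, and $F'\neq0$ by lemma \ref{lem:restriction}. There are three stages.

\subsection{Stage 1: double transitivity}
Let $T$ be a new indeterminate and let $\Omega$ be the set of roots of the separable polynomial $F(X)-T$.

\begin{lemma}\label{lem:2trans}
The Galois group $\Gamma$ of $F(X)-T$ over $K(T)$ is doubly transitive on $\Omega$.
\end{lemma}

\begin{proof}
The polynomial $F(X)-T$ is irreducible, so it suffices to show that $W=(F(x)-F(y))/(x-y)$ is irreducible in $K(x)[y]$. Put $\underline v=\ut+\ua x$ and $\underline w=\ut+\ua y$. Then
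$$R:=k[\ua,\ut,x,y,(x-y)^{-1}]=k[\underline v,x,\underline w,y,(x-y)^{-1}]$$
and $F(x)-F(y)=f(\underline v,x)-f(\underline w,y)$.

As $f$ is indecomposable, $f-T$ is irreducible over $\overline{k(T)}$ \cite[\S1, (1)]{BDN}, hence over every extension of $k(T)$. So $f(\underline v,x)-f(\underline w,y)$ is irreducible in $k(\underline w,y)[\underline v,x]$. One of its coefficients is a non-zero element of $k$, so it is irreducible in $k[\underline v,x,\underline w,y]$. Having degree $d>1$, it stays prime in $R$. Thus $W$ is prime in $R$. Since $W(x,x)=F'(x)\neq0$, it is irreducible in $k[\ua,\ut,x,y]$, and Gauss's lemma concludes.
\end{proof}

\subsection{Stage 2: from $K$ to $\overline K$}

\begin{proposition}\label{prop:galois}
We have $p>0$ and
$$F(x)=c+(x-x_0)M(x-x_0)^n,$$
where $c,x_0\in\overline K$, $n$ divides $d-1$, $M\in\overline K[X]$ has degree $\geq2$, and $L(z)=zM(z^n)$ is a separable $p$-polynomial of degree $d$.
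\end{proposition}

\begin{proof}
Let $\mathcal N$ be the splitting field of $F(X)-T$ over $\overline K(T)$ and $G$ its Galois group. It is a transitive normal subgroup of $\Gamma$, and it is imprimitive because $F$ is decomposable. Let $H\subset G$ be the stabilizer of a root $x$, and $n=|H|$.

\smallskip\noindent\emph{The group.} The following argument is classical (compare \cite[\S10]{Wi}). Take a block of $G$ of minimal size $>1$. Its images under $\Gamma$ are proper blocks of $G$. By minimality, two distinct images share at most one point. By lemma \ref{lem:2trans}, any two distinct points $a,b\in\Omega$ thus lie in exactly one image $\Lambda_{ab}$.

Suppose $\gamma\in G$ fixes $a$ and $b$. For $b'\notin\Lambda_{ab}$ it preserves $\Lambda_{ab'}$ and $\Lambda_{bb'}$, so it fixes their common point $b'$. The same argument for the pair $(a,b')$ shows that $\gamma$ fixes the points of $\Lambda_{ab}$ too. Hence only the identity fixes two points. In particular $n$ divides $d-1$. Also $n<d-1$, as $G$ is not doubly transitive.

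By Frobenius's theorem \cite[theorem 5.1]{Wi}, the identity and the $d-1$ elements of $G$ without fixed point form a regular subgroup $V$. It is normal in $\Gamma$, and by double transitivity its non-trivial elements are conjugate in $\Gamma$. They therefore have the same prime order. As $d$ is composite, $V$ is not cyclic.

\smallskip\noindent\emph{The genus.} Let $\mathfrak p$ be a place of $\mathcal N$ above $T=\infty$. As $F$ is a polynomial, the inertia group of $\mathfrak p$ is transitive on $\Omega$. So it too has $d-1$ elements without fixed point, and it contains $V$.

For $\gamma\neq1$ in $G$, let $i(\gamma)$ be the sum of the orders of $\gamma(\varpi)-\varpi$ at the places fixed by $\gamma$, where $\varpi$ is a local parameter. Let $\mathfrak g$ be the genus of $\mathcal N$. For a subgroup $U$ with rational fixed field, the Hurwitz formula and Hilbert's different formula \cite[theorems 3.4.13 and 3.8.7]{St} give
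$$\sum_{\gamma\in U\setminus\{1\}}i(\gamma)=2\mathfrak g-2+2|U|.$$
This applies to $G$ and to the $d$ point stabilizers. These stabilizers and $V$ partition the non-trivial elements of $G$. Hence
$$0<\sum_{\gamma\in V\setminus\{1\}}i(\gamma)=(2\mathfrak g-2+2dn)-d(2\mathfrak g-2+2n)=(d-1)(2-2\mathfrak g),$$
and $\mathfrak g=0$.

\smallskip\noindent\emph{The polynomial.} Write $\mathcal N=\overline K(z)$, with $\mathfrak p$ the pole of $z$. The group $V$ acts on $z$ by affine maps. Not being cyclic, it contains a non-trivial translation. So $p>0$, and all non-trivial elements of $V$ have order $p$ and are translations. We view $V$ as a subgroup of $\overline K$. Since $\mathfrak p$ is the only place fixed by $V$, it is fixed by $G$. It is then the only pole of $T$ and of $x$, so that $T,x\in\overline K[z]$.

The group $H$ has order prime to $p$, so it is cyclic. After an affine change of $z$, it consists of the maps $z\mapsto\zeta z$ with $\zeta^n=1$, and $x=x_0+z^n$. The polynomial $L=\prod_{v\in V}(z-v)$ is a separable $p$-polynomial. As $H$ normalizes $V$, it has the form $zM(z^n)$, with $\deg M=(d-1)/n\geq2$. Finally $L^n$ is a $G$-invariant polynomial of degree $|G|$. After multiplying $L$ by a constant we thus have $F(x)=T=c+L(z)^n$, which is the required formula.
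\end{proof}

\subsection{Stage 3: from one to $r+1$ variables}

\subsubsection{The case $n=1$}
All non-zero exponents in $F$ are then powers of $p$. By lemma \ref{lem:monomial}, a non-constant monomial of $f$ is a product of powers of variables, whose exponents $\pi_0,\ldots,\pi_h$ are powers of $p$ such that $\pi_0+\sum_{i\in J}\pi_i$ is a power of $p$ for all $J\subset\{1,\ldots,h\}$. (If $x$ occurs in the monomial, take its exponent for $\pi_0$.)

If $h\geq1$, this forces $p=2$ and $\pi_i=\pi_0$ for all $i$. Then $h=1$, because $3\pi_0$ is not a power of $2$. So each non-constant monomial of $f$ is the $p^i$-th power of a variable or, if $p=2$, of a monomial of degree $2$. As $k$ is perfect and $d$ is a composite power of $p$, the polynomial $f$ is of type (I).

\subsubsection{The case $n\geq2$}
We first show that the critical value $c$ does not depend on the line.

\begin{lemma}
We have $c\in k$.
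\end{lemma}

\begin{proof}
Differentiating $F(x_0+z^n)=c+L(z)^n$ gives $F'(x)=M(0)M(x-x_0)^{n-1}$, where $M(0)\neq0$. So $c$ is the remainder of $F$ modulo $F'$, and $c\in K$. The quotient $(x-x_0)M(x-x_0)/M(0)$ lies in $K[x]$ and has simple roots. Hence $F'$ has two distinct roots $\xi_1,\xi_2$ that are separable over $K$, and $F(\xi_j)=c$.

Put $P_j=(\ut+\ua\xi_j,\xi_j)$. The derivations $\partial_{t_i}$ and $\partial_{\alpha_i}$ extend to $K(\xi_1,\xi_2)$. Applying them to $F(\xi_j)=c$ and using $F'(\xi_j)=0$, we get
$$\partial_{t_i}c=(\partial_{t_i}f)(P_j),\qquad\partial_{\alpha_i}c=\xi_j\,(\partial_{t_i}f)(P_j).$$
Thus $\xi_1\partial_{t_i}c=\xi_2\partial_{t_i}c$, and all $(\partial_{t_i}f)(P_j)$ vanish. From $F'(\xi_j)=0$ we then get $(\partial_xf)(P_j)=0$. Some partial derivative of $f$ is a non-zero polynomial, so each field $k(P_j)$ has transcendence degree $\leq r$ over $k$.

Both fields contain $c=f(P_j)$. If $c$ were transcendental over $k$, their compositum would have transcendence degree $\leq2r-1$. But it contains $\ua$ and $\ut$, since $\xi_1\neq\xi_2$. Hence $c\in k$.
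\end{proof}

The polynomial $F-c$ has one simple root, and its other roots have multiplicity $n$. By lemma \ref{lem:restriction}, $f-c=\ell g^n$ with $\deg\ell=1$, and the restrictions of $\ell$ and $g$ are proportional to $x-x_0$ and $M(x-x_0)$.

Complete $\ell$ to a system $(y_1,\ldots,y_r,\ell)$ of affine coordinates. With the parameter $X=\ell(\ut+\ua x,x)$, the generic line has equations $y_i=t_i'+\alpha_i'X$. The $2r$ elements $\alpha_i',t_i'$ determine the line, so they generate $K$ and are algebraically independent. Lemma \ref{lem:monomial} therefore applies to $g$ in these coordinates.

Let $q>1$ be the least power of $p$ with $q\equiv1\pmod n$. As $zM(z^n)$ is a $p$-polynomial, every exponent of $X$ in the restriction of $g$ lies in
$$\mathcal E=\{(q^i-1)/n:\ i\geq0\}.$$
Suppose that $j=(q^i-1)/n$ and $j+\pi\in\mathcal E$, with $\pi$ a power of $p$. Then $n\pi=q^i(q^{i'}-1)$ for some $i'\geq1$. So $\pi=q^i$ and $n=q^{i'}-1$. Since $n$ divides $q-1$, we obtain
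\begin{equation}\label{eq:step}
n=q-1,\qquad\pi=q^i,\qquad j+\pi=(q^{i+1}-1)/n.
\end{equation}

Let $\underline y^\nu\ell^j$ be a monomial of $g$, with list $\pi_1,\ldots,\pi_h$. Lemma \ref{lem:monomial} with $J=\emptyset$ gives $j=(q^i-1)/n$ for some $i$. If $h\geq2$, then \eqref{eq:step} gives $\pi_2=q^i$ when applied to $j$, and $\pi_2=q^{i+1}$ when applied to $j+\pi_1$. So $h\leq1$, and the monomial is $\ell^j$ or $y_l^{q^i}\ell^j$ for some $l$. The second kind does occur, since $f\notin k[\ell]$. Hence $n=q-1$, $q>2$, and
$$g=\sum_i\ell^{\frac{q^i-1}{q-1}}g_i^{q^i}\qquad\text{with }\deg g_i\leq1.$$
Finally $d=1+n\deg M$ is a power of $q$ larger than $q$. So $f$ is of type (II), and theorem \ref{th:main} is proved. \qed

\section{Proof of theorem \ref{th:degree}}

If $p\nmid m$, then $d$ is not a power of $p$. By theorem \ref{th:main} some $\Theta_i$ is non-zero, and assertion (a) follows from \eqref{eq:Z}.

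From now on $p=0$ or $p\geq3d/2$. Let $\Theta$ be the greatest common divisor of the $\Theta_i$. Let $\Delta$ be the product of the distinct irreducible factors of $\Theta$ that do not divide $a_0$. As $k$ is infinite, two suitable linear combinations $E_1,E_2$ of the $\Theta_i/\Theta$ are coprime. The inclusion in (b) holds, and it remains to bound the degree of $\Delta$. We deduce the bound from the following statement in two variables.

\begin{theorem}\label{th:plane}
Let $f\in k[t,x]$ have degree $d=me$, with $m,e\geq2$ and $p=0$ or $p\geq3d/2$. Assume $f$ is not of the form $u(g)$ with $\deg u=m$. Let $\Delta\in k[\alpha,t]$ be squarefree, prime to $a_0$, and such that $\{\Delta=0,\ a_0\neq0\}\subset Z_m$. Then $\deg\Delta<6(d-1)$.
\end{theorem}

\subsection{Stage 1: from $r+1$ to two variables}
Theorem \ref{th:plane} settles the case $r=1$. In general, take a new $r$-tuple $\ub$ of indeterminates, put $k'=\overline{k(\ua,\ut,\ub)}$ and
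$$\widetilde f(y,x)=f(\ut+\ua x+\ub y,x)\in k'[y,x].$$
This polynomial has degree $d$. It is not of the form $u(g)$ with $\deg u=m$, because $\widetilde f(0,x)=F(x)$ and some $\Theta_i$ is non-zero. For $Q\in k[\ua,\ut]$ put $\widetilde Q(a,\tau)=Q(\ua+a\ub,\ut+\tau\ub)$. For $\widetilde f$ and the lines $y=\tau+ax$, the polynomials in \eqref{eq:Z} are $\widetilde{a_0}$ and the $\widetilde{\Theta_i}$.

The map $Q\mapsto\widetilde Q$ is induced by an automorphism of $k[\ua,\ut,\ub,a,\tau]$. If $Q$ is irreducible, one of its partial derivatives is non-zero. Setting $a=\tau=0$ then shows that $\partial_a\widetilde Q$ or $\partial_\tau\widetilde Q$ is non-zero. So $\widetilde Q$ is irreducible over $k(\ua,\ut,\ub)$ and squarefree over $k'$. Non-proportional irreducible polynomials have coprime images. Hence $\widetilde\Delta$ is squarefree and prime to $\widetilde{a_0}$, and theorem \ref{th:plane} gives $\deg\widetilde\Delta<6(d-1)$. This suffices, since $\deg_{\ua}\Delta=\deg\widetilde\Delta(a,0)$ and $\deg_{\ut}\Delta=\deg\widetilde\Delta(0,\tau)$.

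\subsection{Stage 2: two variables}
We keep the assumptions of theorem \ref{th:plane}. For a Laurent series in $1/x$, let $\res$ denote the coefficient of $x^{-1}$; the symbol $O(x^j)$ stands for a series with all exponents $\leq j$. Put
$$\Psi=(F/a_0)^{1/m}=x^e+\cdots\ \in k[\alpha,t,1/a_0]((1/x)),$$
$$R_j=\res(x^j\Psi),\qquad H_l=\det(R_{i+j})_{0\leq i,j<l},\qquad H_0=1,\qquad s=\lfloor e/2\rfloor.$$
The coefficient $R_j$ is weighted homogeneous of weight $e+1+j$ in the $a_i/a_0$. So $H_s$ has weight $s(e+s)$.

At a point of $Z_m$ we have $F/a_0=g^m+O(x^{d-2e})$ by \S\ref{ssec:equations}, and so $\Psi=g+O(x^{-e})$. Therefore
\begin{equation}\label{eq:divides}
\Delta\text{ divides }R_0,\ldots,R_{e-2}\text{ in }k[\alpha,t,1/a_0].
\end{equation}

We also use $\Phi=\theta\Psi$, where $\theta^m=a_0$, so that $\Phi^m=F$. The element $\theta$ is separable over $k(\alpha)$; when $a_0(0)\neq0$ we take it in $k[[\alpha]]$. Replacing $f(t,x)$ by $f(t+t_0+\alpha_0x,x)$ merely translates $(\alpha,t)$ in $F$, $\Delta$, $\Psi$ and $H_l$. We may thus move any point of the $(\alpha,t)$-plane to the origin.

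\subsubsection{Preliminary lemmas}

\begin{lemma}\label{lem:order}
Let $\alpha_0$ be a simple root of $\Delta(\alpha,t_0)$ with $a_0(\alpha_0)\neq0$. Then $H_s(\alpha,t_0)$ vanishes at $\alpha_0$ to order at least $s(s+1)/2$.
\end{lemma}

\begin{proof}
Assume $\alpha_0=t_0=0$. By Hensel's lemma there is $\rho=\sum_{\nu\geq1}\rho_\nu\tau^\nu\in k[[\tau]]$ with $\Delta(\rho(\tau),\tau)=0$. By \eqref{eq:divides},
$$\Phi(\rho(\tau),\tau,x)=\sum_{\nu\geq0}\varphi_\nu(x)\tau^\nu\qquad\text{with }\varphi_\nu\in k[x]+x^{-e}k[[1/x]].$$
The $m$-th power of this series is $f(\tau+\rho(\tau)x,x)$.

Put $z=1+\rho_1x$ and $\xi=x/z\in k((1/x))$. The equation $\tau+\rho(\tau)x=\alpha x$ can be written
$$\tau=\xi\Big(\alpha-\sum_{\nu\geq2}\rho_\nu\tau^\nu\Big).$$
It has a solution $\tau(\alpha)=\sum_{l\geq1}\tau_l(\xi)\alpha^l$, where $\tau_l$ is a polynomial of degree $\leq2l-1$. This follows by induction on $l$, since the coefficient of $\alpha^l$ in $\tau(\alpha)^\nu$ has degree $\leq2l-\nu$ in $\xi$. In $k((1/x))[[\alpha]]$ we have
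$$\Phi(\alpha,0,x)=\sum_{\nu\geq0}\varphi_\nu(x)\tau(\alpha)^\nu,$$
because both sides are $m$-th roots of $f(\alpha x,x)$ with the same non-zero constant term. So the coefficient of $\alpha^l$ in $\Phi(\alpha,0,x)$ is a $k$-linear combination of series $\xi^\mu\varphi_\nu$ with $0\leq\mu\leq\max(0,2l-1)$.

The polynomials $w_i=z^ix^{s-1-i}$, for $0\leq i<s$, form a basis of the polynomials of degree $<s$. If $\mu\leq i+j$, then $w_iw_j\xi^\mu$ is a polynomial of degree $\leq2s-2\leq e-2$, and so $\res(w_iw_j\xi^\mu\varphi_\nu)=0$. It follows that $\res(w_iw_j\Phi(\alpha,0,x))$ has order at least $1+(i+j)/2$ in $\alpha$. The determinant of these residues thus has order at least $s+\sum_{i<s}i=s(s+1)/2$. Up to a non-zero constant, this determinant is $\theta^sH_s(\alpha,0)$.
\end{proof}

The next lemma deals with the case where $H_s$ vanishes identically. It combines the classical link between Hankel determinants and Pad\'e approximation with an algebraicity argument in the spirit of \cite{Wo}. The degree of a quotient of polynomials means the difference of their degrees.

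\begin{lemma}\label{lem:pade}
If $H_s=0$, there exist coprime polynomials $A,B\in k[t,x]$, of degrees $e+b$ and $b$ with $0\leq b<e/2$, such that
$$\deg\big(f-(A/B)^m\big)<d-e-b.$$
\end{lemma}

\begin{proof}
Choose $b<s$ with $H_b\neq0$ and $H_{b+1}=0$. The polynomials $Q\in K[x]$ of degree $\leq b$ with $\res(x^iQ\Phi)=0$ for all $0\leq i<b$ form a line, spanned by a monic polynomial $P$ of degree $b$. As $H_{b+1}=0$, we also have $\res(x^bP\Phi)=0$.

\smallskip\noindent\emph{The denominator.} The derivation $D=\partial_\alpha-x\partial_t$ kills $F$, hence $\Phi$. For $0\leq i<b$ we get
$$\res(x^i(DP)\Phi)=\partial_\alpha\res(x^iP\Phi)-\partial_t\res(x^{i+1}P\Phi)=0.$$
As $P$ is monic, $DP$ has degree $\leq b$, and so $DP\in KP$. Let $P_1\in k[\alpha,t][x]$ be a primitive scalar multiple of $P$. It divides $DP_1$ in $K[x]$, hence in $k[\alpha,t,x]$. In the variables $(\alpha,y,x)$, where $y=t+\alpha x$, the derivation $D$ is $\partial/\partial\alpha$ and lowers the degree in $\alpha$. Therefore $DP_1=0$.

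After a translation of $(\alpha,t)$, neither $a_0$ nor the leading coefficient of $P_1$ vanishes at the origin. Congruences below are modulo $(\alpha^p,t^p)$; if $p=0$, they are equalities and conditions ``$<p$'' are void. Since $P_1\in k[\alpha^p,y,x]$ and $y^p\equiv0$ when $p>0$, we have
$$P_1\equiv B(t+\alpha x,x)$$
for some $B\in k[y,x]$ with $\deg_yB<p$. No monomial of $B(t+\alpha x,x)$ is congruent to $0$. So this polynomial has degree exactly $b$ in $x$, which means that $\deg B=b$. Moreover $\res(B(t+\alpha x,x)\Phi)\equiv0$ in $k[[\alpha]][t]$.

\smallskip\noindent\emph{The numerator.} Write
$$B(\alpha x,x)\Phi(\alpha,0,x)=\sum_{j\leq e+b}\ \sum_{\nu\geq0}\psi_{j,\nu}\,\alpha^\nu x^j.$$
The substitution $\alpha\mapsto\alpha+t/x$ is a ring morphism from $k[[\alpha]]((1/x))$ to $k[[\alpha]][t]((1/x))$. It sends $\Phi(\alpha,0,x)$ to an $m$-th root of $F$ with leading coefficient $\theta$, that is, to $\Phi$. Taking residues, we get
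$$\sum_{j=-1}^{e+b}\ \sum_{\nu>j}\binom{\nu}{j+1}\psi_{j,\nu}\,\alpha^{\nu-j-1}t^{j+1}\equiv0.$$
Hence $\psi_{j,\nu}=0$ for $-1\leq j<\nu<p$. Put $A(y,x)=\sum_{0\leq\nu\leq j\leq e+b}\psi_{j,\nu}\,y^\nu x^{j-\nu}$. Then
$$B(\alpha x,x)\Phi(\alpha,0,x)\equiv A(\alpha x,x)+O(x^{-2}),$$
and taking $m$-th powers gives
$$(B^mf-A^m)(\alpha x,x)\equiv O\big(x^{(m-1)(e+b)-2}\big).$$
The left-hand side has degree $\leq d+mb<3d/2$ in $\alpha$. By the assumption on $p$, we conclude that $\deg(B^mf-A^m)\leq(m-1)(e+b)-2$. This gives the required inequality, which in turn forces $\deg A=e+b$. Cancelling common factors of $A$ and $B$ lowers $b$ and preserves the inequality.
\end{proof}

\subsubsection{Proof of theorem \ref{th:plane}}
Let $N=\deg\Delta$. Replacing $f(t,x)$ by $f(t,x+x_0)$ changes $\Delta$ into $\Delta(\alpha,t-\alpha x_0)$. By a suitable choice of $x_0\in k$ we may assume that $\deg_\alpha\Delta=N$ and that every irreducible factor of $\Delta$ has non-zero derivative in $\alpha$. Then for all but finitely many $t_0\in k$,
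\begin{equation}\label{eq:pencil}
\Delta(\alpha,t_0)\text{ has $N$ simple roots, none of them a root of }a_0.
\end{equation}

\smallskip\noindent\emph{First case: $H_s\neq0$.} Choose $t_0$ satisfying \eqref{eq:pencil} and $H_s(\alpha,t_0)\neq0$. The polynomial $a_0^{s(e+s)}H_s$ has weight $s(e+s)$ in the $a_0^{i-1}a_i$, and $\deg_\alpha(a_0^{i-1}a_i)\leq i(d-1)$. So its degree in $\alpha$ is at most $s(e+s)(d-1)$. By lemma \ref{lem:order} and the inequality $e\leq2s+1$,
$$N\leq\frac{2(e+s)}{s+1}\,(d-1)<6(d-1).$$

\smallskip\noindent\emph{Second case: $H_s=0$.} We show that $N<d$. Take $A,B,b$ from lemma \ref{lem:pade}. Consider a line $t=t^\ast+\alpha^\ast x$ with $(\alpha^\ast,t^\ast)\in Z_m$, and denote restriction to it by a subscript $\ast$. Write $f_\ast=u(g)$, with $u$ monic of degree $m$ and without term of degree $m-1$. We claim that
\begin{equation}\label{eq:claim}
\text{if }\deg B_\ast=b,\text{ then }A_\ast=\zeta gB_\ast\text{ for some $\zeta$ with }\zeta^m=1.
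\end{equation}
Indeed $\deg(f_\ast-g^m)\leq d-2e$, so the product $\prod_{\zeta^m=1}(A_\ast/B_\ast-\zeta g)$ has degree $<d-e-b$. One factor has degree $<e$. The other $m-1$ then have degree exactly $e$, so the first has degree $<-b$. Its product with $B_\ast$ is a polynomial of negative degree, hence zero.

Suppose $b\geq1$. Choose $t_0$ satisfying \eqref{eq:pencil} such that $(t_0,0)$ is not a common zero of $A$ and $B$. The roots $\alpha^\ast$ of $\Delta(\alpha,t_0)$ give $N$ lines through this point, and $\deg B_\ast=b$ on at least $N-b$ of them. For these lines, the ideals $(A,B,t-t_0-\alpha^\ast x)$ of $k[t,x]$ have codimension $b$ by \eqref{eq:claim}, and they are pairwise comaximal. The Chinese remainder theorem and B\'ezout's theorem give
$$(N-b)\,b\leq\dim_kk[t,x]/(A,B)\leq(e+b)\,b.$$
So $N\leq e+2b<d$.

Suppose $b=0$, say $B=1$. By assumption $f\notin k[A]$. Choose $C\in f+k[A]$ of minimal degree $\delta$, so that $1\leq\delta<d-e$. By \eqref{eq:claim}, on every line of $Z_m$ we have $C_\ast\in k[A_\ast]$ and $\deg A_\ast=e$. Write
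$$C(t+\alpha x,x)=C_0x^\delta+C_1x^{\delta-1}+\cdots,\qquad A(t+\alpha x,x)=A_0x^e+A_1x^{e-1}+\cdots.$$
If $e\nmid\delta$, the non-zero polynomial $C_0$ vanishes on $Z_m$, and $N\leq\delta$.

If $\delta=je$, then on every line of $Z_m$ we have $C_\ast=\gamma A_\ast^j+O(x^{\delta-2})$ for some $\gamma\in k$. So $A_0C_1-jC_0A_1$ vanishes on $Z_m$. The coefficient of $t$ in this polynomial is $A_0^{j+1}\,\partial_\alpha(C_0/A_0^j)$. The function $C_0/A_0^j\in k(\alpha)$ is not constant, by minimality of $\delta$. Its numerator and denominator have degree $<d$, so its derivative is non-zero. Thus $\Delta$ divides a non-zero polynomial of degree $\leq\delta+e<d$. This completes the proof of theorems \ref{th:plane} and \ref{th:degree}. \qed

\subsection{Random lines}
Let $\sigma_0(d)$ and $\sigma_1(d)$ be the number and the sum of the divisors of $d$. For $r=1$, and $p=0$ or $p>d$, the probability below is bounded in \cite[corollary 4.8]{BCD} by $(\sigma_1(d)d^2+2\sigma_0(d)d)/|S|$, a quantity larger than $d^3/|S|$.

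\begin{corollary}\label{cor:proba}
Let $f(\ut,x)$ be indecomposable of degree $d$, with $p\nmid d$, and let $S\subset k$ be finite and non-empty. Choose $(\ua^\ast,\ut^\ast)$ uniformly in $S^{2r}$. Let $\mathcal P$ be the probability that $F(\ua^\ast,\ut^\ast,x)$ is decomposable or has degree $<d$. Then $\mathcal P\leq\sigma_0(d)\,d^2/|S|$. If $p=0$ or $p\geq3d/2$, then also
$$\mathcal P\leq\sigma_0(d)\Big(\frac{12\,d}{|S|}+\frac{d^4}{|S|^2}\Big).$$
\end{corollary}

\begin{proof}
An irreducible variety of dimension $\delta$ and degree $\kappa$ has at most $\kappa|S|^\delta$ points in $S^{2r}$. This standard bound follows by induction on $\delta$: cut with the hyperplanes on which a non-constant coordinate takes its values in $S$, and use B\'ezout's inequality. The event considered is the union of $\{a_0=0\}$ and of the sets $Z_m$. Apply the bound to $\{a_0=0\}$ and to the sets given by theorem \ref{th:degree}. Here $\deg\Delta<12d$, and the components of $\{E_1=E_2=0\}$ have codimension $2$ and total degree at most $d^4$.
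\end{proof}

For $|S|\geq d^3$ the second bound is at most $13\,\sigma_0(d)\,d/|S|$. On the other hand $\mathcal P\geq d/|S|$ for $f=t^d+x^d$ when $d\geq4$ is even and $S$ contains the $d$-th roots of unity.

\end{document}
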